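\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\CMn}{\mathbb{CM}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the Coulson--Perarnau bounds for\\
subcritical random graphs with given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulson and Perarnau bounded the order of the largest component of the barely
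subcritical configuration model, with the best possible leading constant. Their
argument rests on a local limit theorem developed for the purpose. We deduce
their bounds from one exponential supermartingale and Markov's inequality. The
proof does not need their conditions on the convergence, the lattice step or the
fourth moment of the degrees. Combined with a single switching, the same
supermartingale also gives their bound for the uniform model.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bfd_n=(d_1,\dots,d_n)$ be a sequence of positive integers with even sum $m$
and maximum $\Delta$. Attach $d_i$ \emph{half-edges} to each vertex
$i\in[n]\coloneqq\{1,\dots,n\}$. A \emph{pairing} is a perfect matching of the
$m$ half-edges, and it determines a multigraph on $[n]$. A uniformly random
pairing gives the \emph{configuration model} $\CMn$. If $\bfd_n$ is graphical,
conditioning $\CMn$ to be simple gives the \emph{uniform model} $\Gn$. This is a
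uniformly random simple graph with degrees $\bfd_n$, since each such graph comes
from $\prod_i d_i!$ pairings. We write $L_1(G)$ for the maximum number of
vertices in a component of $G$. Parameters other than $\epsilon$ may depend on
$n$, and limits are taken as $n\to\infty$.

Let $D_n$ be the degree of a uniformly chosen vertex, and let $\eta+2$ be the
degree of the vertex carrying a uniformly chosen half-edge. Put
\begin{align*}
Q\coloneqq\bE[\eta]=\frac1m\sum_{i\in[n]}d_i(d_i-2),\qquad
R\coloneqq\bE[\eta^2]=\frac1m\sum_{i\in[n]}d_i(d_i-2)^2,\qquad
\varphi(\theta)\coloneqq\bE[e^{\theta\eta}].
\end{align*}
If $Q<0$, then $m^2/n\le\sum_i d_i^2<2m$, and so $n\le m\le 2n$.

The purpose of this paper is to give short proofs of the three upper bounds on
$L_1$ due to Coulson and Perarnau~\cite{CP}, as formulated in the arXiv version
of their paper. For the configuration model we work under the following
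condition.

\begin{assumption}\label{ass}
We have $Q<0$ and $\liminf_{n\to\infty}R>0$.
\end{assumption}

\begin{remark}
The standing assumption of~\cite{CP} is that $D_n$ converges in distribution to
some $D$ with $\bP(D\notin\{0,2\})>0$, that $Q\to0$, that $D_n$ and $D$ have the
same lattice step, and that $\bE[D_n^4]\le\Delta^{1/2}$. The remaining hypotheses
of their theorems on $\CMn$ force $Q<0$, and then $R\ge\bP(D_n\ne2)/2$. So their
hypotheses imply Assumption~\ref{ass}. They ask to what extent a fourth moment
condition is necessary; our proof shows that it can be dropped.
\end{remark}

The first bound is explicit in $Q$ and $R$.

\begin{theorem}\label{thm:explicit}
Fix $\epsilon>0$. Suppose that Assumption~\ref{ass} holds, that $\Delta|Q|=o(R)$,
and that $Q\le-\omega(n)n^{-1/3}R^{2/3}$ with $\omega(n)\to\infty$. Then
\begin{align*}
\bP\left(L_1(\CMn)\le(1+\epsilon)\frac{2R}{Q^2}
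\log\left(\frac{|Q|^3n}{R^2}\right)\right)=1-o(1).
\end{align*}
\end{theorem}

The general bound is expressed through the minimum of $\varphi$, and assumes no
relation between $\Delta|Q|$ and $R$. In~\cite{CP} it carries the further
hypothesis $\Delta\le n^{1/6}$, which we do not need.

\begin{theorem}\label{thm:general}
Fix $\epsilon>0$. Suppose that Assumption~\ref{ass} holds and that
$\theta_0\in(0,1)$ satisfies $\varphi'(\theta_0)=0$. Set
\begin{align*}
\delta_0\coloneqq\log\frac1{\varphi(\theta_0)},\qquad
\Lambda_n\coloneqq\frac{\delta_0^{3/2}}{\varphi''(\theta_0)^{1/2}}\,
\bE\big[D_ne^{\theta_0D_n}\big]\,n,\qquad
T_n\coloneqq\frac{\log\Lambda_n}{\delta_0}.
\end{align*}
If $\liminf\Lambda_n>1$ and $\theta_0m\ge\omega(n)T_n$ with $\omega(n)\to\infty$,
then
\begin{align*}
\bP\big(L_1(\CMn)\le(1+\epsilon)T_n\big)=1-o(1).
\end{align*}
\end{theorem}

Janson~\cite{Jsimple} proved that $\liminf\bP(\CMn\text{ is simple})>0$ whenever
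$\sum_i d_i^2=O(m)$. Both theorems therefore hold for $\Gn$ as well.

The third bound concerns $\Gn$ and covers sequences for which this transfer is
not available. For $m_0\ge0$ and $Q_0<0$, the sequence $\bfd_n$ is
\emph{$(m_0,Q_0)$-subcritical} if some set $S\subseteq[n]$ satisfies
\begin{align}\label{eq:S}
d(S)\coloneqq\sum_{u\in S}d_u\le m_0
\qquad\text{and}\qquad
\frac1m\sum_{u\notin S}d_u(d_u-2)\le Q_0.
\end{align}

\begin{theorem}\label{thm:uniform}
Suppose that $\bfd_n$ is graphical and $(m_0,Q_0)$-subcritical, and set
$\Gamma_n\coloneqq nQ_0^2/(\Delta|Q_0|+R)$. If $\liminf\Gamma_n>1$,
$m_0|Q_0|\ge(\Delta|Q_0|+R)\log\Gamma_n$ and $Q_0^2n\ge\omega(n)m_0$ with
$\omega(n)\to\infty$, then
\begin{align*}
\bP\big(L_1(\Gn)\le13\,m_0/|Q_0|\big)=1-o(1).
\end{align*}
\end{theorem}

The version in~\cite{CP} has an unspecified constant and one more lower bound on
$m_0$, written there as $m_0\ge3m_*$.

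\begin{remark}[Positivity of the logarithms]\label{rem:log}
The conditions $\liminf\Lambda_n>1$ and $\liminf\Gamma_n>1$ do not appear in the
statements in~\cite{CP}, but they are implicit there: the proofs use
$\delta_0T_n\ge1$, that is $\Lambda_n\ge e$ (Section~3.2 of~\cite{CP}), and
$\Gamma_n\to\infty$ (Section~4.2 of~\cite{CP}). Neither can be omitted. If
$\Lambda_n\le1$ then $T_n\le0$, and Remark~\ref{rem:degenerate} shows that, under
the hypotheses of~\cite{CP}, the conclusion of Theorem~\ref{thm:general} is false
\emph{whenever} $\liminf\Lambda_n\le1$. In Theorem~\ref{thm:uniform} one could
otherwise take all degrees equal to $1$, $Q_0=-1/n$ and $m_0=0$.
\end{remark}

\subsection{Previous work}

Molloy and Reed~\cite{MR} identified $Q=0$ as the threshold for a giant
component, using the exploration process that we recall in
Section~\ref{sec:mart}. Pittel~\cite{Pittel} and Janson~\cite{Jsub} treated
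strictly subcritical sequences with power-law bounds on their tails. Hatami and
Molloy~\cite{HM} located the critical window at $|Q|=O(n^{-1/3}R^{2/3})$ and
obtained a bound of order $\sqrt{n/|Q|}$ below it. For bounded degrees,
Riordan~\cite{Riordan} found the precise asymptotics of $L_1$ below the window;
his result shows that the constant in Theorem~\ref{thm:explicit} is optimal. We
know of no proof of the three bounds above other than the one in~\cite{CP}. In a
recent application to preferential attachment, Chen~\cite{Chen} takes the upper
bound from that paper.

The approach to $\CMn$ in~\cite{CP} is of the type used by Nachmias and
Peres~\cite{NP} for the binomial random graph. The exploration is dominated by a
random walk with a perturbed step distribution, whose hitting time of zero is
estimated by Spitzer's lemma, exponential tilting and a local limit theorem. For
unbounded degrees the local limit theorem has to be proved with explicit error
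terms, which is where the lattice and fourth moment conditions enter. One must
also control the effect of the perturbation on $\theta_0$ and $T_n$.

What this work buys is a polynomial prefactor. In the setting of
Theorem~\ref{thm:explicit}, the plain Chernoff bound already has the right
exponential rate, but it loses a factor of about $\theta=|Q|/R$ and leads to
$\log(Q^2n/R)$ in place of $\log(|Q|^3n/R^2)$. Our observation is that the
supermartingale $Y_t$ behind the Chernoff bound \emph{never drops below $1$}. We
may thus apply Markov's inequality to $Y_t-1$. Its initial value
$e^{\theta d_v}-1$ contains the missing factor $\theta$, and none of the steps
listed above is needed.

The ingredients themselves are classical. The exponential martingale is
Wald's~\cite{Wald}. It is applied to the subcritical binomial random graph
in~\cite[Chapter~2]{Durrett}, and Pittel~\cite{Pittel} bounds exponential moments
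of the exploration of $\CMn$. Counting the vertices that lie in large components
is a step shared with~\cite{NP,CP}. For binomial random hypergraphs, Bollob\'as
and Riordan~\cite[Theorem~2]{BR} obtain a tail bound with the analogous prefactor
by a different martingale argument, with an unspecified constant in the exponent.
For $\Gn$, we take from~\cite{JPRR,CP} the idea of starting the exploration from
the whole of $S$, and Lemma~\ref{lem:switch} is a standard switching estimate in
the style of McKay~\cite{McKay}; see also~\cite{GO}. The proofs of the three
theorems below do not rely on any of the results just cited.

\section{An exponential supermartingale}\label{sec:mart}

In this section $G$ is the multigraph of a random pairing with an arbitrary
distribution. Fix an order on the half-edges and a set $S\subseteq[n]$. Only the
case $S=\emptyset$ is needed for the configuration model. For a half-edge $f$ at
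a vertex $u$, let $\eta_S(f)\coloneqq d_u-2$ if $u\notin S$ and
$\eta_S(f)\coloneqq0$ if $u\in S$. Define
\begin{align*}
\varphi_S(\theta)\coloneqq\frac1m\sum_f e^{\theta\eta_S(f)},
\end{align*}
so that $\varphi_\emptyset=\varphi$.

The \emph{exploration from $v\in[n]$} begins with $V_0\coloneqq S\cup\{v\}$ and
no pair revealed. At time $t$, a half-edge is \emph{active} if it is attached to
$V_t$ and lies in no revealed pair. Let $X_t$ be the number of active half-edges.
If $X_t>0$, we reveal the partner $f_{t+1}$ of the first active half-edge and set
$V_{t+1}\coloneqq V_t\cup\{u\}$, where $u$ is the vertex of $f_{t+1}$. We stop at
$\tau=\tau(v)\coloneqq\min\{t:X_t=0\}$, and denote by $\cF_t$ the information
revealed up to time $t$.

By time $\tau(v)$ every edge in the component of $v$ has been revealed, so this
component has at most $\tau(v)+1$ vertices. The increment $X_{t+1}-X_t$ equals
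$d_u-2$ if $u\notin V_t$ and $-2$ otherwise. In both cases
\begin{align}\label{eq:incr}
X_{t+1}-X_t\le\eta_S(f_{t+1}).
\end{align}

\begin{lemma}\label{lem:main}
Let $k\ge1$ be an integer and let $\kappa\ge0$. Suppose that, for every starting
vertex $v$ and every half-edge $f$,
\begin{align}\label{eq:spread}
\bP(f_{t+1}=f\mid\cF_t)\le\frac{1+\kappa}{m}
\qquad\text{whenever }t<k\wedge\tau.
\end{align}
If $\theta>0$ is such that $\rho\coloneqq\varphi_S(\theta)+\kappa\theta<1$, then
\begin{align*}
\bP(L_1(G)>k)\le\frac1k\sum_{v\in[n]}\frac{e^{\theta(d(S)+d_v)}-1}{\rho^{-k}-1}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $v$. The numbers $e^{\theta\eta_S(f)}-e^{-\theta}$ are non-negative, so
\eqref{eq:incr} and \eqref{eq:spread} give, for $t<k\wedge\tau$,
\begin{align*}
\bE\big[e^{\theta(X_{t+1}-X_t)}\mid\cF_t\big]
\le e^{-\theta}+(1+\kappa)\big(\varphi_S(\theta)-e^{-\theta}\big)
\le\varphi_S(\theta)+\kappa(1-e^{-\theta})\le\rho.
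\end{align*}
Hence $Y_t\coloneqq\rho^{-(t\wedge\tau)}e^{\theta X_{t\wedge\tau}}$,
$0\le t\le k$, is a supermartingale. We always have $Y_k\ge1$, and
$Y_k\ge\rho^{-k}$ if $\tau\ge k$. Therefore
\begin{align*}
(\rho^{-k}-1)\,\bP(\tau(v)\ge k)\le\bE[Y_k-1]\le Y_0-1
\le e^{\theta(d(S)+d_v)}-1.
\end{align*}
If $L_1(G)>k$, then more than $k$ vertices $v$ have $\tau(v)\ge k$. By Markov's
inequality, this has probability at most $\frac1k\sum_v\bP(\tau(v)\ge k)$.
\end{proof}

\section{The configuration model in the barely subcritical regime}\label{sec:CM}

\subsection{A bound with a free parameter}

Theorems~\ref{thm:explicit} and~\ref{thm:general} correspond to two choices of
$\theta$ in the next statement.

\begin{proposition}\label{prop}
Fix $\epsilon>0$. Let $\theta\in(0,1]$ and $\delta>0$ satisfy
$\varphi(\theta)\le e^{-\delta}$, $\theta^2=O(\delta)$ and
$\lambda\coloneqq m\theta\delta\to\infty$. Then
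\begin{align*}
\bP\left(L_1(\CMn)>(1+\epsilon)\frac{\log\lambda}{\delta}\right)
\le\lambda^{-\epsilon+o(1)}.
\end{align*}
\end{proposition}

\begin{proof}
As $\varphi(\theta)\ge e^{-\theta}$, we have $\delta\le1$. Let
$k\coloneqq\lfloor(1+\epsilon)\delta^{-1}\log\lambda\rfloor$. Then
$k\delta\sim(1+\epsilon)\log\lambda$ and $k/m=\theta k\delta/\lambda=o(\theta)$.

Take $S=\emptyset$. Given $\cF_t$, the half-edge $f_{t+1}$ is uniform among
$m-2t-1$ candidates, so \eqref{eq:spread} holds with
$\kappa\coloneqq2k/(m-2k)=o(\theta)$. Thus $\kappa\theta=o(\delta)$, and
\begin{align*}
\rho\le e^{-\delta}+o(\delta)=e^{-(1-o(1))\delta},
\qquad\text{whence}\qquad
\rho^{-k}\ge\lambda^{1+\epsilon-o(1)}.
\end{align*}
From $e^x-1\le xe^x$ we get
\begin{align*}
\sum_{v\in[n]}(e^{\theta d_v}-1)\le\theta\sum_{v\in[n]}d_ve^{\theta d_v}
=\theta me^{2\theta}\varphi(\theta)\le e^2\theta m=\frac{e^2\lambda}{\delta}.
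\end{align*}
Lemma~\ref{lem:main} now yields
\[
\bP(L_1(\CMn)>k)\le\frac{e^2\lambda}{k\delta\,(\rho^{-k}-1)}
\le\lambda^{-\epsilon+o(1)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Take $\theta\coloneqq\theta_0$, $\delta\coloneqq\delta_0$ and
$\lambda\coloneqq m\theta\delta$. We check the hypotheses of
Proposition~\ref{prop} and compare $\lambda$ with $\Lambda_n$.

Let $y\coloneqq\theta(\Delta-2)$, so that $-1\le\theta\eta\le y$. Here $y\ge0$
because $\varphi'(\theta)=0$. The identities
\begin{align*}
g(x)\coloneqq1-e^x+xe^x=x^2\int_0^1se^{xs}\,ds
\qquad\text{and}\qquad
e^x=\int_0^1(2+xs)\,se^{xs}\,ds
\end{align*}
show that $x^2\le2e\,g(x)$ and $x^2e^x\le(2+y)g(x)$ for $-1\le x\le y$. Moreover,
\begin{align*}
\bE[g(\theta\eta)]=1-\varphi(\theta)+\theta\varphi'(\theta)
=1-e^{-\delta}\le\delta.
\end{align*}
Putting $x=\theta\eta$ and taking expectations gives the first two of the
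inequalities
\begin{align}\label{eq:three}
\theta^2R\le2e\,\delta,\qquad
\theta^2\varphi''(\theta)\le(2+y)\delta,\qquad
\frac{\Delta}{m}\,g(y)\le\delta.
\end{align}
The third holds because $g\ge0$ and $\bP(\theta\eta=y)\ge\Delta/m$.

The first inequality and Assumption~\ref{ass} give $\delta>0$ and
$\theta^2=O(\delta)$. The third gives $\lambda\ge\theta\Delta g(y)\ge yg(y)$,
which is at least $e^y$ when $y\ge2$. Using the second together with
$n\,\bE[D_ne^{\theta D_n}]\ge m$, we conclude that
\begin{align}\label{eq:compare}
y\le\max\{2,\log\lambda\}
\qquad\text{and}\qquad
\Lambda_n\ge\frac{m\delta^{3/2}}{\varphi''(\theta)^{1/2}}
\ge\frac{\lambda}{\sqrt{2+y}}.
\end{align}
The hypothesis $\theta_0m\ge\omega(n)T_n$ reads
$\lambda\ge\omega(n)\log\Lambda_n$, so $\lambda\to\infty$. By
\eqref{eq:compare}, $\log\lambda\le(1+o(1))\log\Lambda_n$, that is,
$\delta^{-1}\log\lambda\le(1+o(1))T_n$. Proposition~\ref{prop}, applied with
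$\epsilon/2$, completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:explicit}}

Take $\theta\coloneqq|Q|/R$, so that $\theta\le\theta\Delta=o(1)$. Since
$|\eta|\le\Delta$ and $e^x\le1+x+\frac12x^2e^{|x|}$,
\begin{align*}
\varphi(\theta)\le1+\theta Q+\tfrac12\theta^2Re^{\theta\Delta}=1-\delta
\le e^{-\delta},
\qquad\text{where}\quad
\delta\coloneqq(2-e^{\theta\Delta})\frac{Q^2}{2R}\sim\frac{Q^2}{2R}.
\end{align*}
We have $\theta^2\sim2\delta/R=O(\delta)$ and, as $n\le m\le2n$,
\begin{align*}
\lambda=m\theta\delta=\Theta\left(\frac{|Q|^3n}{R^2}\right)\to\infty.
\end{align*}
Hence $\delta^{-1}\log\lambda\sim\frac{2R}{Q^2}\log(|Q|^3n/R^2)$, and
Proposition~\ref{prop}, applied with $\epsilon/2$, gives the theorem.\qed

\begin{remark}[The case $\liminf\Lambda_n\le1$]\label{rem:degenerate}
We justify the claim in Remark~\ref{rem:log} that no valid case of the statement
in~\cite{CP} is missing from Theorem~\ref{thm:general}. Assume the hypotheses
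of~\cite{CP}, including $\Delta\le n^{1/6}$. The conclusion clearly fails if
$\Lambda_n\le1$ infinitely often, so suppose that $\Lambda_n\to1$ along a
subsequence, and restrict to it.

The derivation of \eqref{eq:compare} did not use any hypothesis on $\Lambda_n$,
and it shows that $\lambda$ and $y$ are bounded. So $\varphi''=\Theta(R)$
uniformly on $[0,\theta_0]$. Integrating, we find $\theta_0=\Theta(|Q|/R)$ and
$\delta_0=\Theta(Q^2/R)$, and hence $\Lambda_n=\Theta(|Q|^3n/R^2)$. It follows
that
\begin{align*}
|Q|=\Theta(n^{-1/3}R^{2/3})
\qquad\text{and}\qquad
T_n=o(1/\delta_0)=o(n^{2/3}R^{-1/3}).
\end{align*}
By \cite[Theorem~1.1(a)]{HM}, if $Q\to0$, $|Q|=O(n^{-1/3}R^{2/3})$,
$\limsup\bP(D_n=2)<1$ and $\Delta\le(nR)^{1/3}/\log n$, then
$\bP(L_1(\Gn)\le a_n)\to0$ for every $a_n=o(n^{2/3}R^{-1/3})$. These conditions
hold here. As $\CMn$ is simple with probability bounded away from zero,
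$\bP(L_1(\CMn)\le(1+\epsilon)T_n)$ does not tend to $1$.
\end{remark}

\section{The uniform model in the subcritical regime}\label{sec:UM}

\subsection{Bounding the transition probabilities}

Call a pairing \emph{simple} if its multigraph is simple. We run the exploration
of Section~\ref{sec:mart} on a uniformly random simple pairing.
Lemma~\ref{lem:main} asks only for upper bounds on the transition probabilities,
and one switching provides them. Let $J$ be the sum of the $\Delta+1$ largest
degrees.

\begin{lemma}\label{lem:switch}
If $t<\tau$ and $2t+2J<m$, then every half-edge $f$ satisfies
\begin{align*}
\bP(f_{t+1}=f\mid\cF_t)\le\frac1{m-2t-2J}.
\end{align*}
\end{lemma}

\begin{proof}
Given $\cF_t$, the pairing is uniform in the set $\cB$ of simple pairings that
contain the $t$ revealed pairs. Let $a$ be the first active half-edge, and let
$\cA\subseteq\cB$ consist of the pairings that contain $af$. Let $w$ and $u$ be
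the vertices of $a$ and $f$. We may assume that $\cA\ne\emptyset$, so $w\ne u$.

For $P\in\cA$, choose an unrevealed pair of $P$, ordered as $(b,c)$, such that
the vertex of $b$ is outside the closed neighbourhood of $w$ and the vertex of
$c$ is outside the closed neighbourhood of $u$. A closed neighbourhood carries at
most $J$ half-edges, so there are at least $m-2t-2J$ choices. As $w$ and $u$ are
adjacent, neither $b$ nor $c$ is attached to $w$ or $u$. Replacing $af$ and $bc$
by $ab$ and $fc$ therefore creates no loop or multiple edge, and gives a pairing
$P'\in\cB$. In $P'$ the partners of $a$ and $f$ are $b$ and $c$, so $P'$
determines $(P,b,c)$. Hence $(m-2t-2J)|\cA|\le|\cB|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

Let $S$ be as in \eqref{eq:S}, and write $q\coloneqq|Q_0|$ and
$B\coloneqq\Delta q+R$, so that $\Gamma_n=nq^2/B$. The average of $\eta_S$ over
all half-edges is at most $-q$, and that of $\eta_S^2$ is at most $R$. In
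particular $q\le1$, as $\eta_S\ge-1$. For large $n$, the hypotheses give
$\Gamma_n\ge\omega(n)m_0/B\ge\omega(n)\log\Gamma_n$, so $\Gamma_n\to\infty$. They
also give
\begin{align}\label{eq:m0}
\Delta\le\Delta\log\Gamma_n\le m_0=o(q^2m).
\end{align}
Let $k\coloneqq\lceil12m_0/q\rceil\le13m_0/q=o(qm)$. By \eqref{eq:S} we have
$\sum_{u\notin S}d_u^2\le2m$, so the Cauchy--Schwarz inequality and \eqref{eq:m0}
yield
\begin{align*}
J\le m_0+\sqrt{2m(\Delta+1)}=o(qm).
\end{align*}
By Lemma~\ref{lem:switch}, condition \eqref{eq:spread} holds with
$\kappa\coloneqq(2k+2J)/(m-2k-2J)=o(q)$.

Take $\theta\coloneqq q/(2B)$, so that $\theta\Delta\le1/2$ and
$\theta R\le q/2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, for large $n$ we have
\begin{align*}
\rho=\varphi_S(\theta)+\kappa\theta\le1-\theta q+\theta^2R+o(\theta q)
\le1-\frac{\theta q}{3}.
\end{align*}
Thus $\rho^{-k}\ge e^{4\theta m_0}$. Also $d(S)+d_v\le2m_0$ for every $v$, and
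$2\theta m_0=m_0q/B\ge\log\Gamma_n$. Lemma~\ref{lem:main} gives
\begin{align*}
\bP(L_1(\Gn)>k)\le\frac nk\cdot\frac{e^{2\theta m_0}-1}{e^{4\theta m_0}-1}
\le\frac{n}{k\,\Gamma_n}=\frac{B}{kq^2}\le\frac{B}{12\,m_0q}
\le\frac1{12\log\Gamma_n}=o(1),
\end{align*}
which proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{BR}
B.~Bollob\'as and O.~Riordan.
Exploring hypergraphs with martingales.
\emph{Random Structures Algorithms}, 50:325--352, 2017. arXiv:1403.6558.

\bibitem{Chen}
Y.~Chen.
Sharp asymptotics for the largest component in the subcritical regime of
preferential attachment without vertex growth.
arXiv:2607.00731, 2026.

\bibitem{CP}
M.~Coulson and G.~Perarnau.
Largest component of subcritical random graphs with given degree sequence.
\emph{Electron. J. Probab.}, 28:1--28, 2023. arXiv:2111.11780.

\bibitem{Durrett}
R.~Durrett.
\emph{Random Graph Dynamics}.
Cambridge University Press, 2007.

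\bibitem{GO}
P.~Gao and Y.~Ohapkin.
Subgraph probability of random graphs with specified degrees and applications to
chromatic number and connectivity.
arXiv:2007.02216, 2020.

\bibitem{HM}
H.~Hatami and M.~Molloy.
The scaling window for a random graph with a given degree sequence.
\emph{Random Structures Algorithms}, 41:99--123, 2012. arXiv:0907.4211.

\bibitem{Jsub}
S.~Janson.
The largest component in a subcritical random graph with a power law degree
distribution.
\emph{Ann. Appl. Probab.}, 18:1651--1668, 2008.

\bibitem{Jsimple}
S.~Janson.
The probability that a random multigraph is simple.
\emph{Combin. Probab. Comput.}, 18:205--225, 2009.

\bibitem{JPRR}
F.~Joos, G.~Perarnau, D.~Rautenbach, and B.~Reed.
How to determine if a random graph with a fixed degree sequence has a giant
component.
\emph{Probab. Theory Related Fields}, 170:263--310, 2018.

\bibitem{McKay}
B.~D. McKay.
Subgraphs of random graphs with specified degrees.
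\emph{Congr. Numer.}, 33:213--223, 1981.

\bibitem{MR}
M.~Molloy and B.~Reed.
A critical point for random graphs with a given degree sequence.
\emph{Random Structures Algorithms}, 6:161--180, 1995.

\bibitem{NP}
A.~Nachmias and Y.~Peres.
Component sizes of the random graph outside the scaling window.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 3:133--142, 2007.

\bibitem{Pittel}
B.~G. Pittel.
On the largest component of a random graph with a subpower-law degree sequence in
a subcritical phase.
\emph{Ann. Appl. Probab.}, 18:1636--1650, 2008.

\bibitem{Riordan}
O.~Riordan.
The phase transition in the configuration model.
\emph{Combin. Probab. Comput.}, 21:265--299, 2012.

\bibitem{Wald}
A.~Wald.
On cumulative sums of random variables.
\emph{Ann. Math. Statist.}, 15:283--296, 1944.

\end{thebibliography}

\end{document}
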